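\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\SL}{\mathrm{SL}_2\C}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{requirement}[theorem]{Requirement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
  \let\c@theorem=\c@subsection
\makeatother

\begin{document}

\title{An ascending HNN extension in $\SL$ from fourteen circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Calegari and Dunfield showed that $\SL$ contains a strictly ascending
  HNN extension of a free group of rank $6$. Their proof depends on the
  hyperbolic structure of a $3$-manifold from a computer census. We give
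  an elementary proof which can be checked by hand. The manifold is
  replaced by a ping-pong argument with fourteen circles in the plane,
  and the Bass--Serre tree by the leading coefficient of a trace.
\end{abstract}

\maketitle

\section{Introduction}

An injective endomorphism $\phi$ of a group $G$ determines the
\emph{ascending HNN extension}
\[
  G*_\phi=\langle\, G,\sigma \mid \sigma g\sigma^{-1}=\phi(g)
  \text{ for } g\in G\,\rangle,
\]
which is \emph{strictly ascending} when $\phi(G)\neq G$. While studying
residually finite groups that are not linear, Dru\c{t}u and Sapir
\cite{DS} asked whether a non-cyclic free subgroup of $\SL$ can be
conjugated properly into itself. Calegari and Dunfield \cite{CD}
settled this by proving the following.

\begin{theorem}\label{main}
  Some strictly ascending HNN extension of the free group of rank $6$
  embeds in $\SL$.
\end{theorem}

The purpose of this note is to give a simpler proof. We begin with the
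reduction to a statement about a free group of rank $5$, and construct
that group afterwards.

\subsection{Earlier work}

The plan of the proof is due to Calegari and Dunfield: find a free group
normalized by a map $z\mapsto nz$, and adjoin a generic translation.
The difficulty is to find the free group. In \cite{CD} it is the fiber
group of the census manifold $y505$, and it is known to be free because
its matrices come from a geometric solution to the gluing equations of
an ideal triangulation. That paper also uses a lifting theorem for
Kleinian groups and the Bass--Serre splitting of $\mathrm{SL}_2$ over a
function field.

We need none of these. Our group is defined by inversions in circles,
its relations come from the fact that inversions in orthogonal circles
commute, and a short induction shows that there are no other relations.
Only elementary facts about free groups and M\"obius transformations
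are assumed; the references serve to give credit.

\subsection{The construction}

Section~\ref{sec:example} provides $F$ and $\beta$ as follows.

\begin{requirement}\label{req}
  The group $F\leq\SL$ is free of rank $5$, and each $f\neq1$ in $F$
  has nonzero lower left entry. It is normalized by a matrix
  $\beta=\diag(\kappa,\kappa^{-1})$, where $n=\kappa^2$ is an integer
  with $|n|\geq2$.
\end{requirement}

Since $F$ is countable, we can choose $\tau\in\C$ transcendental over
the field generated by the entries of its elements. Put
\[
  u=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}
  \qquad\text{and}\qquad G=\langle F,u\rangle .
\]
In the next section we prove:

\begin{lemma}\label{free}
  The group $G$ is the free product $F*\langle u\rangle$.
\end{lemma}

Thus $G$ is free of rank $6$. As $\beta u\beta^{-1}=u^n$, conjugation by
$\beta$ is an injective endomorphism $\phi$ of $G$ whose image is the
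proper subgroup $F*\langle u^n\rangle$. Map $G*_\phi$ to $\SL$ by the
inclusion on $G$ and $\sigma\mapsto\beta$. Every element of $G*_\phi$
can be written as $\sigma^{-p}g\sigma^q$ with $g\in G$ and $p,q\geq0$.
If this element lies in the kernel, then $\beta^{p-q}=g$ normalizes $G$.
Every positive power of $\beta$ conjugates $G$ properly into itself, so
$p=q$ and $g=1$. The map is therefore injective (this last argument is
as in \cite{DS}). Theorem~\ref{main} now follows from Lemma~\ref{free}
and the existence of a pair satisfying Requirement~\ref{req}.

\section{Proof of the lemma}

We use the leading coefficient method familiar from work on linearity of
free products \cite{Nis,Sha}.

\begin{proof}[Proof of Lemma~\ref{free}]
  A nontrivial element of $F*\langle u\rangle$ is conjugate either into
  a factor or to a word $f_1u^{k_1}\cdots f_mu^{k_m}$ with $m\geq1$, all
  $f_i\neq1$ and all $k_i\neq0$. It suffices to show that such a word is
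  not the identity matrix. Write $u^k=I+k\tau E$, where
  $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let
  $\ell_i\neq0$ be the lower left entry of $f_i$. The matrix $f_iE$ is
  upper triangular with diagonal $(0,\ell_i)$. Hence the trace of the
  word is a polynomial in $\tau$ with leading term
  $k_1\ell_1\cdots k_m\ell_m\,\tau^m$. By the choice of $\tau$, this
  trace is not $2$.
\end{proof}

\section{Ping-pong with overlaps}

We need a form of the ping-pong lemma in which two sets may meet,
provided that a relation of length four accounts for it. It is an
adaptation of Tits's argument for Coxeter groups
\cite[Ch.~V, \S4]{Bou}; compare the lemma of Crisp and Farb for
right-angled Artin groups \cite[Lemma~3.1]{Kob}.

\begin{lemma}\label{pingpong}
  Let a group $\Gamma$ with generating set $S=S^{-1}$ act on a set $X$.
  Suppose that subsets $D_s\subset X$, for $s\in S$, satisfy:
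  \begin{enumerate}
  \item[(a)] $s(X\setminus D_{s^{-1}})\subset D_s$ for each $s\in S$;
  \item[(b)] if $s\neq v$ and $D_s$ meets $D_v$, then there are
    $s_1,v_1\in S$ with
    \[
      sv_1=vs_1,\qquad s(D_{v_1})=D_v,\qquad v(D_{s_1})=D_s.
    \]
  \end{enumerate}
  Let $P=X\setminus\bigcup_s D_s$. Then $\gamma P\cap P=\emptyset$ for
  all $\gamma\neq1$ in $\Gamma$.
\end{lemma}

\begin{proof}
  Fix $p\in P$. It is enough to show that $\gamma p\in D_s$ if and only
  if some shortest word for $\gamma$ begins with $s$. We induct on the
  word length $|\gamma|$. For $\gamma=1$ neither condition holds.

  Suppose $\gamma=s\delta$ with $|\delta|=|\gamma|-1$. No shortest word
  for $\delta$ begins with $s^{-1}$, so $\delta p\notin D_{s^{-1}}$ by
  induction, and $\gamma p\in D_s$ by (a). This proves one implication.
  For the other, fix such an $s$, and suppose that $\gamma p\in D_v$ with
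  $v\neq s$. Then (b) applies and gives $\delta p\in D_{v_1}$. By
  induction $\delta=v_1\epsilon$ with $|\epsilon|=|\gamma|-2$. So
  $\gamma=sv_1\epsilon=vs_1\epsilon$ has a shortest word beginning
  with $v$.
\end{proof}

\section{Example}\label{sec:example}

We work in the upper half-space $\Hyp^3=\C\times(0,\infty)$, and write
$\|p\|$ for the Euclidean norm. M\"obius transformations and inversions
act on $\Hyp^3$ in the usual way. In particular, $z\mapsto\lambda z+\nu$
acts by $(z,h)\mapsto(\lambda z+\nu,|\lambda|h)$.

\subsection{The circles}

Let $\omega=e^{\pi i/6}$. For $j\in\Z/12$, let $B_j\subset\Hyp^3$ be the
closed half-ball with radius $\rho_j$ and center $2\rho_j\omega^j$, where
$\rho_j=1$ for even $j$ and $\rho_j=1/\sqrt3$ for odd $j$. Also let
\[
  B_-=\{p\in\Hyp^3:\|p\|\leq1\},\qquad
  B_+=\{p\in\Hyp^3:\|p\|\geq\sqrt3\}.
\]
Figure~\ref{fig} shows the circles at the bases of these fourteen sets.
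\emph{From now on $j$ is odd and $k=j\pm1$.}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \draw[very thick] (0,0) circle (1);
  \draw[very thick] (0,0) circle (1.73205);
  \foreach \x in {0,2,4,6,8,10}{
    \draw ({30*\x}:2) circle (1);
    \node at ({30*\x}:2.4) {$\x$};}
  \foreach \x in {1,3,5,7,9,11}{
    \draw ({30*\x}:1.1547) circle (0.57735);
    \node at ({30*\x}:1.25) {$\scriptstyle\x$};}
\end{tikzpicture}
\caption{The fourteen circles. The heavy ones belong to $B_-$ and $B_+$.}
\label{fig}
\end{figure}

For each $l\in\Z/12$, the base of $B_l$ is inscribed in the sector
$|\arg z-l\pi/6|\leq\pi/6$ and in the annulus
$\rho_l\leq|z|\leq3\rho_l$. Two of our sets are disjoint in $\Hyp^3$ if
their bases have disjoint interiors, so the only pairs that can meet are
\[
  \{B_j,B_k\},\qquad \{B_+,B_{j+3}\},\qquad \{B_-,B_j\}.
\]
In each of these pairs the two circles are orthogonal, since the squared
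distance between the centers is the sum of the squared radii:
$\frac43=\frac13+1$, $4=3+1$ and $\frac43=1+\frac13$, respectively.
Recall that inversions in orthogonal circles commute, and that each
preserves both sides of the other circle.

\subsection{The group}

Let $r_l$ be the inversion in the boundary of $B_l$, and put
\[
  t(z)=i\sqrt3\,z,\qquad m_1(z)=\bar z,\qquad m_0(z)=-\bar z.
\]
The reflections $m_1$ and $m_0$ commute and preserve $B_\pm$. For every
$l$ we have $m_1B_l=B_{-l}$ and $m_0B_l=B_{6-l}$. Moreover
$tB_j=B_{j+3}$ and $tm_1t^{-1}=m_0$. Define twelve elements of $\PSL$ by
\[
  g_j=r_jm_1 \quad(j\text{ odd}),\qquad g_k=r_km_0\quad(k\text{ even}).
\]
The facts just listed give the relations
\begin{gather}
  g_j^{-1}=g_{-j},\qquad g_k^{-1}=g_{6-k},\qquad tg_j=g_{j+3}t,
  \label{easy}\\
  g_jg_{-k}=g_kg_{6-j}. \label{square}
\end{gather}
Indeed, the two sides of \eqref{square} are $r_jr_km_1m_0$ and
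$r_kr_jm_0m_1$.

Let $\Gamma$ be the \emph{abstract} group with generators
$t,g_0,\dots,g_{11}$ and defining relations \eqref{easy} and
\eqref{square}. It acts on $\Hyp^3$ and on $\C\cup\{\infty\}$ through the
maps above.

\begin{lemma}\label{faithful}
  The stabilizer of $\infty$ in $\Gamma$ is $\langle t\rangle$, and the
  map $\Gamma\to\PSL$ is injective.
\end{lemma}

\begin{proof}
  Take $S=\{t,t^{-1},g_0,\dots,g_{11}\}$. These elements are distinct,
  as $g_l(\infty)$ is the center of $B_l$. We apply Lemma~\ref{pingpong}
  with $D_t=B_+$, $D_{t^{-1}}=B_-$ and $D_{g_l}=B_l$. Condition (a) is
  clear for $t^{\pm1}$. It holds for $g_l$ because the reflection $m_0$
  or $m_1$ in its definition carries $D_{g_l^{-1}}$ to $B_l$, and $r_l$
  carries the outside of $B_l$ into $B_l$. Condition (b) is symmetric in
  $s$ and $v$, and the following table covers the three kinds of pairs.
  \[
  \begin{array}{c|c|c|c}
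    s,\ v & sv_1=vs_1 & s(D_{v_1})=D_v & v(D_{s_1})=D_s\\ \hline
    g_j,\ g_k & g_jg_{-k}=g_kg_{6-j} & g_jB_{-k}=B_k & g_kB_{6-j}=B_j\\
    t,\ g_{j+3} & tg_j=g_{j+3}t & tB_j=B_{j+3} & g_{j+3}B_+=B_+\\
    t^{-1},\ g_j & t^{-1}g_{j+3}=g_jt^{-1} & t^{-1}B_{j+3}=B_j & g_jB_-=B_-
  \end{array}
  \]
  So only the identity of $\Gamma$ sends a point of $P$ into $P$. The
  thirteen half-balls have radius at most $1$, so $P$ contains every
  $p=(z,h)$ with $h>1$ and $\|p\|<\sqrt3$.

  Suppose that $\gamma\in\Gamma$ fixes $\infty$, say
  $\gamma(z)=\lambda z+\nu$. Choose $h\in(1,\sqrt3)$ and $q\in\Z$ so that
  $h_1=3^{q/2}|\lambda|h$ also lies in $(1,\sqrt3)$. Then
  $t^{-N}\gamma t^{N+q}$ sends $(0,h)\in P$ to
  $\bigl(\nu/(i\sqrt3)^N,h_1\bigr)$, which lies in $P$ for large $N$.
  Hence $t^{-N}\gamma t^{N+q}=1$, that is, $\gamma=t^{-q}$. In particular
  the kernel of $\Gamma\to\PSL$ lies in $\langle t\rangle$, and so is
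  trivial.
\end{proof}

\subsection{The free subgroup}

We now simplify the presentation of $\Gamma$, in the manner of Magnus
rewriting. Write $w'=twt^{-1}$, and set $a=g_1$, $b=g_3$, $c=g_5$. The
relations \eqref{easy} say exactly that $g_4,g_6,g_8$ are $a',b',c'$ and
that the other six $g_l$ are the corresponding inverses. Using
\eqref{easy}, we can rearrange \eqref{square} as
\[
  g_{-j}g_k=g_{-k}g_{6+j}\qquad\text{or as}\qquad
  g_{6-j}g_{k-6}=g_{6-k}g_j ,
\]
which are the instances of \eqref{square} for $(-j,-k)$ and $(6-j,6-k)$.
Thus it suffices to keep the three instances $(j,k)=(3,4),(5,4),(5,6)$,
and
\begin{equation}\label{pres}
  \Gamma=\langle\, t,a,b,c\mid bc'=a'b,\ \ cc'=a'a,\ \ cb'=b'a\,\rangle .
\end{equation}
Substituting $a=xt$ and $c=yt$ turns these relations into
\[
  by'=x'b',\qquad yy''=(x')^2,\qquad yb''=b'x .
\]
Adjoining $b_1=b'$ and $y_1=y'$, we obtain a presentation with generators
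$t,b,b_1,x,y,y_1$ and relations
\[
  b'=b_1,\quad y'=y_1,\quad x'=by_1b_1^{-1},\quad
  y_1'=y^{-1}(by_1b_1^{-1})^2,\quad b_1'=y^{-1}b_1x .
\]
Read from left to right, each right-hand side contains just one new
letter, and contains it just once: these letters are $b_1,y_1,b,y,x$. So
the right-hand sides are a basis of the free group $F_0$ on these five
letters, and the presentation is that of a semidirect product
$\Gamma=F_0\rtimes\langle t\rangle$. By Lemma~\ref{faithful}, we may
regard $F_0$ as a subgroup of $\PSL$, normalized by $t$, in which no
nontrivial element fixes $\infty$.

Since $F_0$ is free of rank $5$, exactly $2^5$ subgroups of $\SL$ project
isomorphically onto it. Conjugation by $\diag(3,1/3)$, which represents
$t^4$, permutes these subgroups. Therefore some positive power $\beta$ of
this matrix normalizes one of them, which we take as $F$. Its nontrivial
elements move $\infty$, so their lower left entries are nonzero. This
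establishes Requirement~\ref{req}, and with it Theorem~\ref{main}.
\qed

\begin{remark}
  The example can be made completely explicit. For odd $j$, the map $g_j$
  is represented by
  \[
    \begin{pmatrix}-2i\omega^j& i\sqrt3\\ -i\sqrt3& 2i\omega^{-j}\end{pmatrix}.
  \]
  Multiplying out shows that these matrices for $j=1,3,5$, together with
  either matrix representing $t$, satisfy the relations \eqref{pres} in
  $\SL$ itself. One may then take $\beta$ to represent $t^2$, so that
  $n=-3$, and take $\tau=\pi$.
\end{remark}

\begin{remark}
  The region $P$ is the interior of the right-angled ideal hexagonal
  antiprism, one of the polyhedra in Thurston's description of chain link
  complements \cite[\S6.8]{Thu}, and the elements of $S$ pair its faces.
  The hexagons lie on concentric hemispheres whose radii have ratio
  $\sqrt3$. This is the source of the integer $n$.
\end{remark}

\end{document}
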